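\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{ytableau}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\rect}{\mathrm{rect}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\kk}{\Bbbk}
\newcommand{\co}[2]{\langle #1,\,#2\rangle}

\begin{document}

\title[No confluent jeu de taquin for increasing tableaux]{Increasing Tableaux Have No Confluent Jeu de Taquin and No Schur--Weyl Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Increasing tableaux replace standard Young tableaux in the K-theory of Grassmannians. Their jeu de taquin, due to H.~Thomas and A.~Yong, is not confluent. We prove that it cannot be repaired: a confluent rectification rule computing the K-theoretic Littlewood--Richardson coefficients exists only in rectangles with at most two rows or at most two columns. These are also the only rectangles for which the coefficients are the tensor product multiplicities of a semisimple monoidal category. Apart from a few small rectangles, we likewise exclude braided categorifications, categorifications by indecomposable objects, and randomized rules. We also show that the tensor product of K-crystals predicted by C.~Monical, O.~Pechenik, and T.~Scrimshaw cannot exist as an associative operation.
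\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An \emph{increasing tableau} $T$ of shape $\nu/\lambda$ is a chain of partitions $\lambda=\nu^0\subsetneq\nu^1\subsetneq\dots\subsetneq\nu^q=\nu$ in which no step adds two boxes to one row or to one column. We draw $T$ by writing $i$ in the boxes of $\nu^i/\nu^{i-1}$, and we call $q$ its \emph{maximum}. The tableau is \emph{straight} if $\lambda=\emptyset$. For $i<j$, we write $T[i,j]$ for the increasing tableau $\nu^i\subsetneq\dots\subsetneq\nu^j$, which has maximum $j-i$. All partitions lie in a rectangle with $m$ rows and $n$ columns, where $m$ and $n$ may be infinite.

The Grothendieck ring $\Gamma_{m,n}$ of the Grassmannian $\mathrm{Gr}(m,\mathbb{C}^{m+n})$ has a basis of signed Schubert structure sheaves $G_\lambda=(-1)^{|\lambda|}[\mathcal{O}_\lambda]$. A.~Buch \cite{Buc02} showed that
\[
G_\lambda G_\mu=\sum_\nu c_{\lambda\mu}^\nu G_\nu\qquad\text{with } c_{\lambda\mu}^\nu\geq0,
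\]
and that the same formula defines a ring when $m$ or $n$ is infinite. The coefficient of $G_\nu$ in $G_\lambda G_1^q$ is the number of increasing tableaux of shape $\nu/\lambda$ with maximum $q$.

The ordinary Littlewood--Richardson coefficients are explained by three related structures: a confluent jeu de taquin, a tensor product of crystals, and a tensor product of representations. Analogues of all three have been sought for the numbers $c_{\lambda\mu}^\nu$. The K-jeu de taquin of H.~Thomas--A.~Yong \cite{TY09} computes these numbers, but its output can depend on the order of the slides. The known products of increasing tableaux are not associative \cite{BKSTY08,TY11}. The theory of unique rectification targets \cite{BS16,G16} was developed to work around these defects. For two rows the situation is better: O.~Pechenik \cite{Pec14} proved a cyclic sieving theorem for K-promotion, and B.~Rhoades \cite{Rho17} explained it with representations. It is natural to suspect that for more rows one has not yet found the right definitions. We show that no such definitions exist.

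A \emph{rectification rule} is a function $\rect$ from increasing tableaux to straight increasing tableaux that preserves the maximum and has the following properties.
\begin{itemize}
\item[(R1)] If $T$ is straight, then $\rect(T)=T$.
\item[(R2)] For all $T$ and all $i<j$, we have $\rect\big(\rect(T)[i,j]\big)=\rect\big(T[i,j]\big)$.
\item[(R3)] For each straight $U$ of shape $\mu$, exactly $c_{\lambda\mu}^\nu$ tableaux $T$ of shape $\nu/\lambda$ have $\rect(T)=U$.
\end{itemize}
Properties (R1) and (R2) hold for any confluent sliding procedure in which a slide of $T$ acts by slides on each $T[i,j]$. Property (R3) is the Littlewood--Richardson rule. We do not assume that $\rect$ is computed by slides, or that it extends the classical rule.

Next let $\kk$ be an algebraically closed field of any characteristic. Let $\cC$ be a $\kk$-linear exact category with finite-dimensional Hom spaces in which idempotents split, equipped with a bilinear and biexact monoidal structure. Let $V_\lambda$ be exact linear functors from $\cC$ to finite-dimensional vector spaces, only finitely many being nonzero on each object. The \emph{class} of an object $M$ is
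\[
[M]:=\sum_\lambda \dim V_\lambda(M)\,G_\lambda\in\Gamma_{m,n},
\]
and $M$ is \emph{basic} if its class is a single $G_\lambda$. We call $\cC$ a \emph{categorification} of $\Gamma_{m,n}$ if
\begin{itemize}
\item[(C1)] $[M\otimes N]=[M][N]$ for all $M$ and $N$,
\item[(C2)] every $G_\lambda$ is the class of an object, and
\item[(C3)] every object has a finite filtration with basic subquotients.
\end{itemize}
It is \emph{split} if every object is a direct sum of basic objects. It is \emph{semisimple} if it is a semisimple abelian category whose simple objects are basic.

This definition covers the three usual meanings of multiplicity. The number $\dim V_\lambda(M)$ may count indecomposable summands (take Hom modulo the radical), composition factors (take the dual of Hom into an injective hull), or standard subquotients in a highest weight category (take the dual of Hom into a costandard object). Different objects may have the same class, so shifts of degree or parity are allowed. We do not assume that duals exist.

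Our main result is the following classification.

\begin{theorem}\label{thm:main}
The following are equivalent:
\begin{itemize}
\item[(a)] $m\leq2$ or $n\leq2$,
\item[(b)] the increasing tableaux in the $m\times n$ rectangle have a rectification rule,
\item[(c)] $\Gamma_{m,n}$ has a semisimple categorification.
\end{itemize}
\end{theorem}

In particular, no algebras play for increasing tableaux the role that the symmetric groups play for standard ones.

\begin{corollary}\label{cor:tower}
There is no sequence of finite-dimensional semisimple algebras $A_0=\kk,A_1,A_2,\dots$, with associative and unital homomorphisms $A_p\otimes A_q\to A_{p+q}$, such that the simple $A_q$-modules $S_q^\nu$ are indexed by the shapes of straight increasing tableaux with maximum $q$, and $S^\lambda_p\boxtimes S^\mu_q$ has multiplicity $c_{\lambda\mu}^\nu$ in $S^\nu_{p+q}$.
\end{corollary}

One might hope to escape by giving up semisimplicity. Schubert polynomials, for example, are the characters of Kra\'skiewicz--Pragacz modules, whose tensor products are only filtered by such modules \cite{Wat15}. The next theorem closes this route.

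\begin{theorem}\label{thm:braided}
Let $m,n\geq3$ and $(m,n)\neq(3,3)$. Then no categorification of $\Gamma_{m,n}$ is split, and none admits a braiding.
\end{theorem}

\noindent Thus the $c_{\lambda\mu}^\nu$ are not the tensor product multiplicities, in any of the three senses above, of a family of finite-dimensional modules over a group, a Lie superalgebra, or a quasitriangular Hopf algebra.

The $c_{\lambda\mu}^\nu$ are also the structure constants of the signless Grothendieck polynomials $G_\lambda(x_1,\dots,x_N)$, which are the generating functions of set-valued tableaux. C.~Monical--O.~Pechenik--T.~Scrimshaw \cite[\S1]{MPS21} predicted K-crystals on set-valued tableaux with a tensor product whose connected components realize these constants, and suggested an underlying K-theoretic quantum group. The square root crystals of T.~Yu and E.~Marberg--K.~H.~Tong \cite{Yu23,MT23,MTY25,MS26} come close. They have an associative tensor product, but the character of a connected component can be a sum of several $G_\lambda$. This too is unavoidable.

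\begin{theorem}\label{thm:crystal}
Let $N\geq3$, and let $\cB$ be a finite weighted set with character $G_2(x_1,\dots,x_N)$. Suppose that each Cartesian power $\cB^r$ is partitioned into \emph{components}, in such a way that $C\times\cB$ and $\cB\times C$ are unions of components whenever $C$ is a component. Then for some $r\leq4$, the character of some component of $\cB^r$ is not a single $G_\lambda(x_1,\dots,x_N)$.
\end{theorem}

\noindent The hypothesis holds for the connected components under any associative tensor product that distributes over disjoint unions, whatever the crystal operators may be.

Finally, randomness does not help. A \emph{randomized rectification rule} assigns to each $T$ a random straight tableau with the same maximum. We require (R1), we require (R2) as an equality of distributions (each application of $\rect$ using fresh randomness), and we require (R3) in expectation. We also require that $\rect(T)$ be deterministic when $T$ has maximum $2$.

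\begin{theorem}\label{thm:random}
If $m,n\geq3$ and $\max(m,n)\geq5$, then there is no randomized rectification rule.
\end{theorem}

The earlier negative results that we know concern particular constructions. They include the counterexamples of \cite[\S8]{TY09} and \cite[\S3]{Pec14}, and the failure of Schur positivity for genomic Schur functions \cite{PY17}. Our obstructions use only the multiplication table of $\Gamma_{m,n}$. They all come from the rectangles $3\times3$, $4\times3$, and $5\times3$, which occur $2$, $3$, and $4$ times in $G_2^4$, $G_2^5$, and $G_2^6$, respectively. The first rectangle forces a certain number $x$ to equal $\frac12$, so $x$ cannot count anything. If $x$ is a trace, the second rectangle forces $x^2-3x+1=0$, by a Temperley--Lieb argument of the kind used by V.~Jones \cite{Jon83}. If $x$ is an expectation, the third rectangle violates an inequality of the kind introduced by J.~Bell \cite{Bel64}.

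We do not know whether $\Gamma_{m,n}$ has a categorification that is neither split nor braided (\emph{cf.}~Remark~\ref{rem:duality}). Nor do we exclude an associative product of set-valued tableaux that does not come from a tensor product rule.

Section~\ref{sec:pieri} computes the coefficients that we need. Section~\ref{sec:rect} treats rectification rules, proves Theorem~\ref{thm:random}, and relates our obstructions to the examples of \cite{Pec14}. In Section~\ref{sec:crystals}, we prove Theorem~\ref{thm:crystal} and give the constructions for two rows. In Section~\ref{sec:rep}, we prove Theorem~\ref{thm:braided}. Section~\ref{sec:proof} handles the $3\times3$ square and completes the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:tower}.

\section{Pieri Chains and Enumeration}\label{sec:pieri}

We write $\co{g}{\nu}$ for the coefficient of $G_\nu$ in $g$, and say that $\nu$ \emph{occurs} in $g$ if this coefficient is nonzero. Small partitions are written as words, so that $331=(3,3,1)$. We use three published facts.

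\begin{itemize}
\item[(K1)] \cite{Buc02} The number $c_{\lambda\mu}^\nu$ does not depend on the ambient rectangle, and it is unchanged when all three shapes are transposed. It vanishes unless $\lambda,\mu\subseteq\nu$ and $|\nu|\geq|\lambda|+|\mu|$.
\item[(K2)] \cite{Len00} For $p\geq1$, the coefficient $\co{G_\lambda G_p}{\nu}$ vanishes unless $\nu/\lambda$ is a horizontal strip with at least $p$ boxes. If the strip meets $r$ rows, the coefficient is $\binom{r-1}{|\nu/\lambda|-p}$.
\item[(K3)] \cite[\S8]{Buc02} If $R$ is a rectangle, then $c_{\lambda\mu}^R=1$ when $\mu$ is the complement $\lambda^\vee$ of $\lambda$ in $R$ (rotated by $180$ degrees), and $c_{\lambda\mu}^R=0$ otherwise.
\end{itemize}
By (K1), transposition exchanges $m$ and $n$ in Theorems~\ref{thm:main}, \ref{thm:braided}, and~\ref{thm:random}.

Throughout, let $y:=G_2$. By (K2),
\[
y^2=G_4+G_{41}+G_{22}+G_{31}+G_{32},
\]
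where terms outside the ambient rectangle are omitted. For $r\geq1$, put
\[
\alpha_r:=(3^{r-1},2),\qquad \beta_r:=(3^{r-1},1),\qquad \gamma_r:=(3^{r-1}).
\]
Thus $y=G_{\alpha_1}$, $\alpha_2=32$, $\beta_2=31$, and $\gamma_4=333$.

\begin{lemma}\label{lem:chains}
Let $\mu$ occur in $y^i$, where $i\geq1$.
\begin{itemize}
\item[(a)] For $r>i$, the coefficients of $\alpha_r$, $\beta_r$, and $\gamma_r$ in $G_\mu y^{r-i}$ are as follows.
\[
\begin{array}{c|ccc}
&\alpha_r&\beta_r&\gamma_r\\ \hline
\mu=\alpha_i&1&r-i&r-i-1\\
\mu=\beta_i&0&1&1\\
\text{any other }\mu&0&0&0
\end{array}
\]
In particular, $\co{y^r}{\beta_r}=r-1$ and $\co{y^r}{\gamma_r}=r-2$ for $r\geq2$.
\item[(b)] Let $\mu'$ occur in $y^j$, where $j\geq1$. Then $\co{G_\mu G_{\mu'}}{\gamma_{i+j}}$ is $1$ if $(\mu,\mu')$ is $(\alpha_i,\beta_j)$ or $(\beta_i,\alpha_j)$, and is $0$ otherwise.
\item[(c)] We have $\co{G_{31}^2\,y}{\gamma_5}=0$.
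\end{itemize}
\end{lemma}

\begin{proof}
Multiplication by $y$ adds at most one box to each column. Hence a shape occurring in $y^l$ has at most $l$ rows, and at most $l-1$ boxes in its third column. Consider a chain of shapes obtained from $\mu$ by repeated use of (K2) and ending at $\alpha_r$, $\beta_r$, or $\gamma_r$. Its last term has $r-1$ boxes in the third column, so its term at level $l$ has exactly $l-1$. That term has at most three columns, so it is $\alpha_l$, $\beta_l$, or $\gamma_l$.

A horizontal strip from $(3^{l-1},s)$ to $(3^l,s')$, with $s,s'\in\{0,1,2\}$, exists when $s'\leq s$ and has $3-s+s'$ boxes. By (K2), its coefficient is $1$ if $s'=s-1$ or $s'=s\geq1$, and is $0$ otherwise. So the possible steps are $\alpha\to\alpha$, $\alpha\to\beta$, $\beta\to\beta$, and $\beta\to\gamma$, each with coefficient $1$. Counting chains gives (a).

The product $G_\mu G_{\mu'}$ is bounded coefficientwise by $G_\mu y^j$ and by $G_{\mu'}y^i$. By (a), the coefficient in (b) vanishes unless $\mu\in\{\alpha_i,\beta_i\}$ and $\mu'\in\{\alpha_j,\beta_j\}$. Now (b) follows from (K3).

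For (c), discard shapes with more than three columns. Then multiplication by $G_3$ prepends a row of length $3$, so
\[
G_{31}^2=G_3^2G_1^2=G_{332}+G_{3311}+G_{3321}.
\]
The complement of $(2)$ in $\gamma_5$ is $3331$, which does not occur. Apply (K3).
\end{proof}

\section{Rectification and Evacuation}\label{sec:rect}

In this section, we prove Theorem~\ref{thm:random} and the implication (b)$\Rightarrow$(a) of Theorem~\ref{thm:main}. An ordinary rule is a special case of a randomized one, so we treat both at once. Let $m\geq n\geq3$, and fix a randomized rectification rule.

A tableau $T$ with maximum $2r$ is \emph{paired} if $\rect(T[2l,2l+2])$ has shape $(2)$ for all $0\leq l<r$. This condition involves no randomness. By (R2), the tableau $\rect(T)$ is almost surely paired if $T$ is paired, and almost surely not paired otherwise. By (R3), the number of paired tableaux of shape $\nu/\lambda$ with maximum $2r$ is $\co{G_\lambda y^r}{\nu}$.

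Given a straight paired tableau $T_0$ with maximum $2r$, define a Markov chain $T_0,T_1,\dots,T_{r-1}$ by
\[
T_{i+1}:=\rect\big(T_i[2,2(r-i)]\big).
\]
For $0\leq i<j\leq r$, let $\lambda_{ij}$ be the shape of $T_i[0,2(j-i)]$. The array $(\lambda_{ij})$ is an analogue of a growth diagram. Let $w_{r,\nu}$ be the measure on arrays obtained by adding the distributions of $(\lambda_{ij})$ over all straight paired $T_0$ of shape $\nu$ and maximum $2r$. Its total mass is $\co{y^r}{\nu}$.

\begin{lemma}\label{lem:marginal}
Let $0\leq i<j\leq r$ and $\ell=j-i$. Under $w_{r,\nu}$, the subarray $(\lambda_{i+a,\,i+b})_{0\leq a<b\leq\ell}$ has marginal measure
\[
\sum_\mu\co{G_\mu y^{r-\ell}}{\nu}\;w_{\ell,\mu}.
\]
\end{lemma}

\begin{proof}
By (R1), (R2), and induction on $i$, the law of $T_i$ given $T_0$ is that of $\rect(T_0[2i,2r])$. Hence the law of $T_i[0,2\ell]$ given $T_0$ is that of $\rect(T_0[2i,2j])$.

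Let $U$ be a straight paired tableau of shape $\mu$ with maximum $2\ell$. Cut $T_0$ into three pieces at $2i$ and $2j$. The middle piece is automatically paired if it can rectify to $U$. So by (R3), the event $T_i[0,2\ell]=U$ has measure
\[
\sum_{\kappa,\kappa'}\co{y^i}{\kappa}\;c_{\kappa\mu}^{\kappa'}\;\co{G_{\kappa'}y^{r-j}}{\nu}=\co{G_\mu y^{r-\ell}}{\nu}.
\]

For $i\leq l<j$, put $T_l':=T_l[0,2(j-l)]$. If $l+1<j$, then by (R1) and (R2) the law of $T'_{l+1}$ given $T_0,\dots,T_l$ is that of $\rect(T_l'[2,2(j-l)])$. Thus the $T_l'$ form the Markov chain defined above, started at $T_i'$, and its array is the subarray in question.
\end{proof}

Let $b_{ij}$ be the indicator function of the event $\lambda_{ij}=\beta_{j-i}$.

\begin{lemma}\label{lem:moments}
Suppose that $\gamma_r$ fits in the ambient rectangle, and integrate with respect to $w_{r,\gamma_r}$.
\begin{itemize}
\item[(a)] The integral of a nonempty product of functions $b_{ij}$, whose indices all lie in an interval of length less than $r$, is unchanged by translating the indices and does not depend on $r$.
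\item[(b)] If $2\leq j-i<r$, then $\int b_{ij}=j-i-1$.
\item[(c)] If $0<j<r$, then $b_{0j}+b_{jr}=1$ almost everywhere.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:chains}(a) and~\ref{lem:marginal}, the marginal on an interval of length $\ell<r$ is
\[
(r-\ell-1)\,w_{\ell,\alpha_\ell}+w_{\ell,\beta_\ell}.
\]
The same two lemmas show that every $b_{ij}$ vanishes almost everywhere for $w_{\ell,\alpha_\ell}$. So the integral in (a) may be computed with $w_{\ell,\beta_\ell}$. This proves (a), and also (b), since $w_{\ell,\beta_\ell}$ has mass $\ell-1$.

The shapes $\lambda_{0j}$ and $\lambda_{jr}$ are shapes of straight paired tableaux, so they occur in $y^j$ and $y^{r-j}$. Given $T_0$, the tableau $T_j$ is distributed as the rectification of a tableau of shape $\gamma_r/\lambda_{0j}$. By (R3), $\gamma_r$ almost surely occurs in $G_{\lambda_{0j}}G_{\lambda_{jr}}$. Now (c) follows from Lemma~\ref{lem:chains}(b).
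\end{proof}

\begin{proposition}\label{prop:norect}
If $m,n\geq3$, then there is no rectification rule.
\end{proposition}

\begin{proof}
Take $r=4$ and put $x:=\int b_{02}b_{13}$. By Lemma~\ref{lem:moments},
\begin{equation}\label{eq:half}
1=\int b_{13}=\int b_{02}b_{13}+\int b_{13}b_{24}=2x.
\end{equation}
If the rule is deterministic, then $x$ is an integer.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
We may assume $m\geq5$. Equation (\ref{eq:half}) holds for randomized rules as well, so $x=\frac12$.

Take $r=5$. Multiply the identity $b_{02}+b_{25}=1$ by $b_{13}$, and separately by $b_{14}$. Integrating and translating indices, we obtain
\[
x+\int b_{02}b_{14}=1\qquad\text{and}\qquad\int b_{02}b_{14}+\int b_{03}b_{14}=2.
\]
Hence $\int b_{03}b_{14}=\frac32$.

Now take $r=6$. For $i=0,1,2$, we have
\[
\int|b_{i,i+3}-b_{i+1,i+4}|=2+2-2\cdot\tfrac32=1.
\]
By the triangle inequality, $\int|b_{03}-b_{36}|\leq3$. But $|b_{03}-b_{36}|=1$ almost everywhere by Lemma~\ref{lem:moments}(c), and the total mass is $\co{y^6}{\gamma_6}=4$.
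\end{proof}

\ytableausetup{boxsize=1.2em,centertableaux}
\begin{example}
Suppose that tableaux with maximum $2$ are rectified by K-jeu de taquin. The paired tableaux of shape $\gamma_4$ and maximum $8$ are
\[
\ytableaushort{124,346,578}\qquad\ytableaushort{124,356,578}\;.
\]
These are the two tableaux used in \cite[\S3]{Pec14} to show that K-evacuation differs from rotation on three rows. The paired tableaux of shape $\gamma_5$ and maximum $10$ are
\[
\ytableaushort{124,356,578,79{10}}\qquad\ytableaushort{124,346,578,79{10}}\qquad\ytableaushort{124,346,568,79{10}}\;.
\]
The same paper exhibits a $4\times4$ tableau with maximum $11$ that is not fixed by $11$ K-promotions. Its first three columns form the first tableau above, and those of its image form the last.
\end{example}

The equality of K-evacuation and rotation is a central step of the two-row theory in \cite{Pec14}. It cannot be restored on three rows by redefining promotion. Write $[T]_i$ for the $i$th shape in the chain of $T$. For a map $\rho$ on straight tableaux with maximum $q$, the evacuation of $T$ is the sequence $([\rho^{q-j}(T)]_j)_j$. The rotation of a rectangular $T$ is the chain $([T]_{q-j}^\vee)_j$.

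\begin{proposition}
There is no map $\rho$ on the increasing tableaux of shape $333$ and maximum $8$ whose evacuation equals rotation.
\end{proposition}

\begin{proof}
Such a map satisfies $[\rho^i(T)]_{8-i}=[T]_i^\vee$ for all $T$ and all $0\leq i\leq8$. Applying this twice gives $\rho^8(T)=T$. No shape is its own complement in $333$, so $\rho^4$ has no fixed point. Hence every orbit has size $8$.

Strictly increasing fillings of $333$ with entries at most $q$ correspond to plane partitions in a $3\times3\times(q-5)$ box. By MacMahon's formula and inclusion--exclusion, the number of our tableaux is $980-8\cdot175+28\cdot20-56=84$. This is not divisible by $8$.
\end{proof}

\section{Crystals}\label{sec:crystals}

\begin{proof}[Proof of Theorem~\ref{thm:crystal}]
Suppose that every component of $\cB^r$, for $r\leq4$, has character a single $G_\lambda$. These polynomials are linearly independent for $\lambda$ with at most $N$ rows. So the number of components of character $G_{333}$ in a union of components can be read off from its character.

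Let $E\subseteq\cB^2$ be the component with character $G_{31}$, and put
\[
E_1:=E\times\cB^2,\qquad E_2:=\cB\times E\times\cB,\qquad E_3:=\cB^2\times E.
\]
These are unions of components of $\cB^4$. The intersection $E_1\cap E_3$ has character $G_{31}^2$, and the complement of $E_1\cup E_3$ has character $(y^2-G_{31})^2$. By Lemma~\ref{lem:chains}(b), every component of character $G_{333}$ lies in exactly one of $E_1$ and $E_3$. By Lemma~\ref{lem:chains}(a), exactly one such component lies in $E_2$.

Let $D:=(E\times\cB)\cap(\cB\times E)$. Then $E_1\cap E_2=D\times\cB$ and $E_2\cap E_3=\cB\times D$ have the same character. So $E_2$ contains an even number of components of character $G_{333}$, a contradiction.
\end{proof}

For two rows, the desired structures all exist. We build them from the square root crystals of \cite{Yu23,MT23} in the case $N=2$, and include the short argument.

\begin{proposition}\label{prop:two}
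If $m\leq2$, then there is a rectification rule, and $\Gamma_{m,n}$ has a semisimple categorification.
\end{proposition}

\begin{proof}
Consider a finite $\mathfrak{sl}_2$-crystal, that is, a disjoint union of strings, with operators $e,f$ and string lengths $\varepsilon,\varphi$. Call it \emph{good} if it is equipped with a weight function $\wt$, taking values in $\mathbb{Z}_{\geq0}^2$, such that $\varphi-\varepsilon=2(\wt_1-\wt_2)$ and, whenever $fb$ is defined,
\[
\wt(fb)-\wt(b)=\begin{cases}(0,1),&\text{if $\varepsilon(b)$ is even,}\\(-1,0),&\text{if $\varepsilon(b)$ is odd.}\end{cases}
\]
A connected good crystal is determined by the weight $\lambda=(\lambda_1,\lambda_2)$ of its highest element $u_\lambda$. We call it $\cB(\lambda)$. Its weights are $(\lambda_1-\lfloor i/2\rfloor,\lambda_2+\lceil i/2\rceil)$ for $0\leq i\leq2(\lambda_1-\lambda_2)$. These are the weights of the set-valued tableaux of shape $\lambda$ in two letters, so its character is $G_\lambda(x_1,x_2)$.

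Give a tensor product its usual crystal structure, and add weights. If $\varphi(b)>\varepsilon(b')$, then $f$ acts on the first factor of $b\otimes b'$, and $\varepsilon(b\otimes b')=\varepsilon(b)$. Otherwise $f$ acts on the second factor, and
\[
\varepsilon(b\otimes b')=\varepsilon(b')+\varepsilon(b)-\varphi(b)\equiv\varepsilon(b')\pmod 2.
\]
So tensor products of good crystals are good. Comparing characters, we find that $\cB(\lambda)\otimes\cB(\mu)$ has $c_{\lambda\mu}^\nu$ components isomorphic to $\cB(\nu)$.

Take good crystals as objects, and linear combinations of isomorphisms between their components as morphisms. This is a semisimple monoidal category. By (K1), the $\cB(\lambda)$ with $\lambda$ outside the rectangle span a tensor ideal. The quotient by this ideal is a semisimple categorification, with $V_\lambda$ the span of the highest elements of weight $\lambda$.

The three elements of $\cB(1)$ have weights $(1,0)$, $(1,1)$, and $(0,1)$. Encode an increasing tableau $T$ with maximum $q$ by the element $w(T)\in\cB(1)^{\otimes q}$ whose $i$th factor has weight $\nu^i-\nu^{i-1}$. For $b\in\cB(1)$, the element $u_\lambda\otimes b$ is highest exactly when $\wt(b)=(1,0)$ or $\lambda_1>\lambda_2$. This is exactly the condition for $\lambda\subsetneq\lambda+\wt(b)$ to be a step of an increasing tableau. So the tableaux of shape $\nu/\lambda$ correspond to the $w$ for which $u_\lambda\otimes w$ is highest of weight $\nu$.

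Let $\rect(T)$ be the straight tableau encoded by the highest element in the component of $w(T)$. Then (R1) is clear, and (R3) restates the decomposition of $\cB(\lambda)\otimes\cB(\mu)$. When $e$ acts on a tensor product, it either fixes a given block of consecutive factors or acts on that block by $e$. This gives (R2).
\end{proof}

\section{Representation-theoretic obstructions}\label{sec:rep}

Let $\cC$ be a categorification of $\Gamma_{m,n}$, where $m,n\geq3$. We suppress associators and write $M^r$ for $M^{\otimes r}$. Fix an object $Y$ of class $y$.

An endomorphism $f$ of an object $M$ lies in a finite-dimensional algebra. So $M$ is a direct sum of objects $M_a$, for $a\in\kk$, such that $f-a$ is nilpotent on $M_a$. Applying (C1) to each $A\otimes M_a\otimes C$, we obtain
\begin{equation}\label{eq:trace}
\tr\,V_\nu(1_A\otimes f\otimes1_C)=\sum_\mu\co{[A]G_\mu[C]}{\nu}\;\tr\,V_\mu(f).
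\end{equation}

Call an idempotent endomorphism $e$ of $Y^2$ \emph{separating} if it acts by $1$ on the line $V_{31}(Y^2)$ and by $0$ on the line $V_{32}(Y^2)$. Write $e_i$ for $e$ acting on factors $i$ and $i+1$ of $Y^r$.

\begin{lemma}\label{lem:TL}
Let $e$ be separating, and let $x\in\kk$ be the trace of $e_1e_2$ on $V_{331}(Y^3)$. Then $x$ is also the trace of $e_1e_2$ on $V_{333}(Y^4)$, and $2x=1$. If $m\geq4$, then moreover $x^2-3x+1=0$.
\end{lemma}

\begin{proof}
Let $E$ be the image of $e$. Let $r=4$, or let $r=5$ and $m\geq4$. By Lemma~\ref{lem:chains}(a), the space $W:=V_{\gamma_r}(Y^r)$ has dimension $r-2$, and each of $e_1,\dots,e_{r-1}$ acts on it with rank $\co{[E]y^{r-2}}{\gamma_r}=1$.

If $|i-j|\geq2$, then $e_ie_j$ is an idempotent of rank $\co{[E]^2y^{r-4}}{\gamma_r}$ on $W$. By Lemma~\ref{lem:chains}(a), only the term $G_{31}$ of $[E]$ can contribute. So this rank is zero, by parts (b) and (c) of that lemma.

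Since $\alpha_3$ does not occur in $[E]y$, the operator $e_1e_2$ vanishes on $V_{\alpha_3}(Y^3)$. By (\ref{eq:trace}) and Lemma~\ref{lem:chains}(a), every $e_ie_{i+1}$ therefore has trace $x$ on $W$.

Write $e_i(w)=\phi_i(w)\,w_i$, with $w_i\in W$ and $\phi_i\in W^*$. We have shown that the matrix $(\phi_i(w_j))$ is tridiagonal, that its diagonal entries are $1$, and that $\phi_i(w_{i+1})\phi_{i+1}(w_i)=x$. Its determinant is $1-2x$ for $r=4$, and $1-3x+x^2$ for $r=5$. The matrix has size $r-1$ and rank at most $r-2$, so the determinant vanishes.
\end{proof}

\begin{proposition}\label{prop:scalar}
If $m\geq4$ and $n\geq3$, then every endomorphism of $Y^2$ acts by the same scalar on $V_{31}(Y^2)$ and on $V_{32}(Y^2)$.
\end{proposition}

\begin{proof}
Otherwise, projection onto one of the summands $(Y^2)_a$ is separating. By Lemma~\ref{lem:TL}, we then have $2x=1$ and
\[
0=4(x^2-3x+1)=1-6+4=-1.
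\]
This is false in every field.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:braided}]
We may assume $m\geq4$ and $n\geq3$. If $\cC$ is split, then projection onto a summand of $Y^2$ of class $G_{31}$ contradicts Proposition~\ref{prop:scalar}.

Suppose that $\cC$ is braided. By Proposition~\ref{prop:scalar}, the braiding $\sigma$ of $Y$ with itself acts by a single scalar $a$ on $V_{31}(Y^2)$ and $V_{32}(Y^2)$. Let $\sigma_1,\sigma_2,\sigma_3$ be the induced operators on the plane $W:=V_{333}(Y^4)$. They are conjugate to each other, by the braid relations. For $a'\neq a$, the class of $(Y^2)_{a'}$ involves neither $G_{31}$ nor $G_{32}$. So by Lemma~\ref{lem:chains}(a), the only eigenvalue of $\sigma_i$ is $a$.

By (C3), there is a short exact sequence $0\to N\to Y^2\to Q\to0$ such that one of $31$ and $32$ occurs in $[N]$ and the other occurs in $[Q]$. By Lemma~\ref{lem:chains}(a),
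\[
L:=V_{333}(N\otimes Y^2)\qquad\text{and}\qquad L':=V_{333}(Y^2\otimes N)
\]
are lines in $W$. The map $W\to V_{333}(Q\otimes Y^2)$ kills $L$. Its restriction to $L'$ is a surjection onto $V_{333}(Q\otimes N)$ followed by an injection, and $V_{333}(Q\otimes N)\neq0$ by Lemma~\ref{lem:chains}(b). Hence $L\neq L'$.

The operator $\sigma_3$ preserves $L$, and $\sigma_1$ preserves $L'$. If the $\sigma_i$ were not scalar, then $\sigma_1-a$ and $\sigma_3-a$ would be commuting nonzero nilpotent operators on a plane. They would have the same kernel, and this kernel would be the only line preserved by either. That would force $L=L'$.

So the $\sigma_i$ are scalar. Then the braiding of $Y^2$ with $Y^2$, which acts by $\sigma_2\sigma_1\sigma_3\sigma_2$, is a nonzero scalar on $W$. By naturality it carries $L$ to $L'$, a contradiction.
\end{proof}

\begin{remark}\label{rem:duality}
Proposition~\ref{prop:scalar} also excludes many abelian categories without a braiding. Suppose that the simple objects are basic, and that there is an exact duality $D$ preserving classes with $D(Y^2)\cong Y^2$. Then every class in the socle of $Y^2$ also appears in its head. Since $y^2$ is multiplicity-free, every simple subobject splits off. Hence $Y^2$ is semisimple and has a separating idempotent.
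\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

By Proposition~\ref{prop:two}, (a) implies (b) and (c). By Proposition~\ref{prop:norect}, (b) implies (a). By Theorem~\ref{thm:braided}, (c) implies (a) unless $m=n=3$. So suppose that $\cC$ is a semisimple categorification of $\Gamma_{3,3}$. Only the equation $2x=1$ of Lemma~\ref{lem:TL} is now available. Our strategy is to break each factor $Y$ into two single boxes and to deduce that $x\in\{0,1\}$.

Let $X$ have class $G_1$. Let $P^{i,j}_\mu$ be the endomorphism of $X^q$ that projects the product of factors $i,\dots,j$ onto the sum of its simple summands of class $G_\mu$. Projections for nested or disjoint intervals commute. We use two observations repeatedly.
\begin{itemize}
\item[(P1)] An endomorphism $f$ has $V_\nu(1_A\otimes f\otimes1_C)=0$ if and only if $V_\mu(f)=0$ for every $\mu$ such that $\nu$ occurs in $[A]G_\mu[C]$. This is (C1) applied to the image of $f$. Likewise, $f=0$ if all $V_\mu(f)$ vanish.
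\item[(P2)] If $R$ is a rectangle, then $P^{1,j}_\mu=P^{j+1,q}_{\mu^\vee}$ on $V_R(X^q)$. This follows from (K3).
\end{itemize}
Transposing all shapes, or reversing the tensor product, gives another semisimple categorification. So each statement below has a transpose and a mirror image. All products of classes are computed by (K2) and its transpose.

Since $G_1^2=G_2+G_{11}+G_{21}$, the three idempotents
\[
h_i:=P_2^{i,i+1},\qquad v_i:=P_{11}^{i,i+1},\qquad s_i:=P_{21}^{i,i+1}
\]
sum to $1$. We call them the \emph{descent projections} at position $i$.

\begin{lemma}\label{lem:descents}
All descent projections commute. On $V_{21}(X^3)$ we have $h_1=v_2$ and $v_1=h_2$. On $V_{31}(X^3)$ we have $h_1=s_2$ and $s_1=h_2$.
\end{lemma}

\begin{proof}
We work first on $V_{33}(X^5)$. The shape $33$ occurs in none of $G_{11}G_2G_1$, $G_{11}^2G_1$, and $G_{21}^2G_1$. So for $|i-j|\geq2$ we have $v_i=v_is_j=s_jv_i$ and $s_is_j=0$. Hence
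\[
v_2v_3=v_2s_4s_1v_3=0\qquad\text{and}\qquad v_3v_2=v_3s_1s_4v_2=0.
\]
By (P1), $v_1v_2=v_2v_1=0$ on the plane $V_{21}(X^3)$. There $s_1=s_2=0$, while $v_1$ and $v_2$ have rank one. This gives the claim for $21$.

On $V_\mu(X^3)$, for any other $\mu$ with at most two rows, we have $v_1=v_2=0$. So by (P1), on $V_{33}(X^5)$ each $v_i$ is orthogonal to $v_{i\pm1}$ and to $s_{i\pm1}$. On this space $s_1$ has rank $\co{G_{21}G_1^3}{33}=2$, and each $v_i$ has rank $\co{G_{11}G_1^3}{33}=1$. Therefore $s_1=v_3+v_4$, and by (P2),
\[
s_1s_2=s_2s_1=v_4=P^{1,3}_{22}.
\]
Multiplying by $P_{31}^{1,3}$ and applying (P1), we find that $s_1s_2=s_2s_1=0$ on the plane $V_{31}(X^3)$. There $v_1=v_2=0$, while $s_1$ and $s_2$ have rank one. This gives the claim for $31$.

The shape $211$ is handled by transposition. Every other $V_\mu(X^3)$ has dimension at most one. So descent projections at adjacent positions commute.
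\end{proof}

For a word $t$ of length $q-1$ in the letters $h,v,s$, let $X_t$ be the summand of $X^q$ cut out by the corresponding descent projections. By Lemma~\ref{lem:descents} and its transpose,
\begin{gather*}
[X_{hh}]=G_3,\qquad[X_{hv}]=[X_{vh}]=G_{21},\qquad[X_{vv}]=G_{111},\\
[X_{hs}]=[X_{sh}]=G_{31},\qquad[X_{vs}]=[X_{sv}]=G_{211}.
\end{gather*}
We take $Y:=X_h$. In $\Gamma_{3,3}$ we have $y^2=G_{31}+G_{22}+G_{32}$.

\begin{lemma}\label{lem:four}
We have $Y^2=X_{hvh}$. On $X\otimes X_{vh}$ we have $h_1=P^{1,4}_{31}+P^{1,4}_{22}+P^{1,4}_{32}$. On $X\otimes X_{hv}$ we have $h_1=P^{1,4}_{31}$.
\end{lemma}

\begin{proof}
Both $X\otimes X_{vh}$ and $X\otimes X_{hv}$ have the multiplicity-free class $G_1G_{21}$, in which $31$, $22$, and $32$ occur.

The objects $X_{vvh}$ and $X_{svh}$ are summands of $X_{vv}\otimes X$ and $X_{sv}\otimes X$, so only shapes with three rows occur in their classes. Hence $31$, $22$, and $32$ all occur in $[X_{hvh}]$. Since $X_{hvh}$ is a summand of $Y^2$, the first two claims follow.

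By transposition, $[X_{vhv}]=G_{211}+G_{22}+G_{221}$. The class $[X_{shv}]$ is bounded by $G_{31}G_1$. The shape $31$ occurs in neither, so it occurs in $[X_{hhv}]$. Since this class is bounded by $G_3G_1=G_{31}$, the last claim follows.
\end{proof}

\begin{lemma}\label{lem:five}
On $X_{hvh}\otimes X$, every $P^{1,4}_\mu$ commutes with the descent projections at position $4$.
\end{lemma}

\begin{proof}
Only $\mu\in\{31,22,32\}$ need be considered. The only shapes occurring more than once in $y^2G_1$ are $32$ and $321$, so it suffices to check commutation on $V_{32}$ and $V_{321}$.

On $V_{33}(X_{hvh}\otimes X^2)$, observation (P2) gives $P^{1,4}_{31}=h_5$, $P^{1,4}_{22}=v_5$, and $P^{1,4}_{32}=0$. By Lemma~\ref{lem:descents}, these commute with the descent projections at position $4$. By (P1), this settles the shape $32$.

In the square $333$, the shapes $31$ and $32$ are complementary, and so are $22$ and $311$. Applying Lemma~\ref{lem:four} to factors $5,\dots,8$ and then using (P2), we obtain
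\begin{align}
h_5&=P^{1,4}_{31}+P^{1,4}_{32}&&\text{on }V_{333}(X_{hvh}\otimes X\otimes X_{vh}),\notag\\
h_5&=P^{1,4}_{32}&&\text{on }V_{333}(X_{hvh}\otimes X\otimes X_{hv}).\label{eq:h5}
\end{align}
Again $h_5$ commutes with the descent projections at position $4$. Since $333$ occurs in $G_{321}G_{21}$, observation (P1) shows that $P^{1,4}_{31}+P^{1,4}_{32}$ and $P^{1,4}_{32}$ commute with them on $V_{321}(X_{hvh}\otimes X)$. The three $P^{1,4}_\mu$ sum to $1$, so this settles the shape $321$.
\end{proof}

Let $W:=V_{333}(Y^4)$, a plane. By Lemma~\ref{lem:four}, $Y^4=X_{hvhvhvh}$, which is a summand of $X_{hvhv}\otimes X_{vh}$. The class $[X_{hvhv}]$ is bounded by
\begin{equation}\label{eq:bound}
[X_{hv}\otimes X_v]=G_{21}G_{11}=G_{32}+G_{311}+G_{221}+2G_{321}.
\end{equation}
Comparing dimensions with (K3), we find that $W=V_{333}(X_{hvhv}\otimes X_{vh})$. Hence each endomorphism of $X_{hvhv}$ has the same rank on $W$ as on $V_{321}(X_{hvhv})$.

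\begin{lemma}\label{lem:six}
The projections $P^{1,4}_\mu$ and $P^{2,5}_{\mu'}$ preserve $X_{hvhv}$ and commute on it. The same is true on $X_{vhvh}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:five}, its transpose, and their mirror images, these projections preserve $X_{hvhv}$. The transpose of Lemma~\ref{lem:five} also shows that $P^{2,5}_{\mu'}$ commutes with $h_5$ on $X_{hvhv}\otimes X_{hv}$. By (\ref{eq:h5}) and (P1), it therefore commutes with $P^{1,4}_{32}$ on $V_{321}(X_{hvhv})$.

By Lemma~\ref{lem:chains}(a), $P^{1,4}_{22}$ vanishes on $W$, and hence on $V_{321}(X_{hvhv})$. So $P^{1,4}_{31}=1-P^{1,4}_{32}$ there, and all the projections commute on this space. By (\ref{eq:bound}), every other $V_\nu(X_{hvhv})$ has dimension at most one. This proves the first statement, and the second is its transpose.
\end{proof}

The class $[X_{vhv}]$ is multiplicity-free, and so is each $G_1G_{\mu'}$. Hence each $P^{2,5}_{\mu'}$ has rank at most one on $V_{321}(X_{hvhv})$, and therefore on $W$. These projections thus decompose $W$ as a direct sum of two lines.

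The idempotent $e:=P^{1,4}_{31}$ of $Y^2$ is separating. On $W$, the operators $e_1=P^{1,4}_{31}$ and $e_2=P^{3,6}_{31}$ have rank one. By Lemma~\ref{lem:six}, applied to factors $1,\dots,5$ and to factors $2,\dots,6$, both commute with every $P^{2,5}_{\mu'}$. So each is the projection onto one of the two lines along the other, and the trace $x$ of $e_1e_2$ is $0$ or $1$. In every characteristic, this contradicts the equation $2x=1$ of Lemma~\ref{lem:TL}. Theorem~\ref{thm:main} follows. \qed

\begin{proof}[Proof of Corollary~\ref{cor:tower}]
Given such algebras, induction along the maps $A_p\otimes A_q\to A_{p+q}$ makes the direct sum of their categories of finite-dimensional modules into a semisimple monoidal category. If $\lambda$ occurs in $G_1^p$ and $\mu$ occurs in $G_1^q$, then every $\nu$ with $c_{\lambda\mu}^\nu\neq0$ occurs in $G_1^{p+q}$. By Frobenius reciprocity, the product of $S_p^\lambda$ and $S_q^\mu$ contains $S^\nu_{p+q}$ exactly $c_{\lambda\mu}^\nu$ times. Giving $S_q^\lambda$ the class $G_\lambda$, we obtain a semisimple categorification of $\Gamma_{\infty,\infty}$, contrary to Theorem~\ref{thm:main}.
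\end{proof}

\end{document}
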